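\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\wt}{\operatorname{wt}}
\newcommand{\hwt}{\widehat{\operatorname{wt}}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\rot}{\operatorname{rot}}
\newcommand{\wri}{\operatorname{wr}}
\newcommand{\ot}{\otimes}
\newcommand{\hh}{\mathbf h}
\newcommand{\uu}{\mathbf u}
\newcommand{\calf}{\mathcal F}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}
\title{Quantum cluster algebras and the Jones polynomial of every link}
\author{Claude}
\date{Autonomous unpublished manuscript}

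\begin{abstract}
Lee and Schiffler obtained the Jones polynomial of a 2-bridge link by specializing a cluster variable. We give a formula for all links. Let $X$ be any variable in the knot cluster of Bazier-Matte and Schiffler, lifted to the quantum cluster algebra. We show that the Jones polynomial is obtained from $X^3$ by replacing each cluster Laurent monomial with an explicit signed power of the quantum parameter, or with zero.

More generally, $X^{N+1}$ specializes to the $\mathfrak{sl}_N$ polynomial of the link. For a knot, the powers of $X$ give the HOMFLY polynomials in all symmetric colors. Our specialization is linear but not multiplicative. We show that no efficiently computable substitution in the classical cluster variable can take its place, unless $\mathrm{FP}=\#\mathrm P$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Jones polynomial \cite{J} was connected to the cluster algebras of Fomin and Zelevinsky \cite{FZ1} by Lee and Schiffler \cite{LS}. They proved that the Jones polynomial of a 2-bridge link is, up to a signed power of $t$, the $F$-polynomial of a cluster variable of type $\mathbb A$ evaluated at $y_1=t^{-2}$ and $y_j=-t^{-1}$ for $j>1$. Yacavone \cite{Y} extended this to the HOMFLY polynomial of the same links. The widest class that we know of is due to Tian \cite{T}, who builds on work of Cohen \cite{Co}. He treats alternating diagrams satisfying an admissibility condition, which holds for 2-bridge, pretzel and Montesinos links.

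For the Alexander polynomial there is no such restriction. Bazier-Matte and Schiffler \cite{BMS1,BMS2} attach a cluster algebra to every prime link diagram $K$. It contains a cluster, the \emph{knot cluster}, with one variable for each segment of $K$, and all these variables specialize to the Alexander polynomial; see also \cite{MMSV}. For a 2-bridge link, the variable of \cite{LS} is one of them. It is pointed out in \cite{BMS2} that the Jones specialization works for this one segment only.

In this paper, we obtain the Jones polynomial of every link from every variable of the knot cluster. To do so, we pass to the quantum cluster algebra and take the third power of the variable.

To state the result, let $K$ be a prime diagram of an oriented link $L$. Every link, even a composite or split one, has such a diagram. Let $X$ be the quantum lift of a variable in the knot cluster, and let $\sum_\hh c_\hh(q)\,y^\hh$ be the quantum $F$-polynomial of $X^M$. Each exponent vector $\hh$ determines non-negative integers $n,w,s,e$ with sum $M$ at the north, west, south and east corners of each crossing $p$. They are affine linear functions of $\hh$, defined in section \ref{sect F}. If $L$ has $r$ components, choose a set $\Gamma$ of $r-1$ crossings that connect all the components. For a knot, $\Gamma$ is empty.

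\begin{thm}[Corollary \ref{cor jones}]\label{thm intro1}
Let $M=3$. Then the Jones polynomial of $L$ is
\[
V_L(q^2)=\sum_\hh c_\hh(q)\ \prod_p(-1)^{s}\,q^{\sgn(p)(n+s+we-ns)}\ \prod_{p\in\Gamma}\chi(n,w,s,e),
\]
where $\chi=\operatorname{sign}(n-s)\in\{0,\pm1\}$ if $w,e\le1$, and $\chi=0$ otherwise.
\end{thm}

There is no normalizing factor, and the rule is the same for all variables of the knot cluster. The other powers of $X$ also have a meaning. Let $P_L(\theta,q)$ be the HOMFLY polynomial, and let $P^{(k)}_L(\theta,q)$ be the reduced HOMFLY polynomial colored by the $k$-th symmetric power.

\begin{thm}[Theorem \ref{thm main}]\label{thm intro2}
Let $N\ge0$ and $M=N+1$. For every link $L$, the $\mathfrak{sl}_N$ polynomial $P_L(q^{-N},q)$ is an explicit specialization of $X^{N+1}$. If $L$ is a knot, then for every $k\ge1$
\[
P^{(k)}_L(q^{-N},q)=\sum_\hh c_\hh(q)\prod_p(-1)^{s}\,q^{\sgn(p)(k(n-s)+Ns+we-ns)}.
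\]
\end{thm}

The case $N=0$ is the Alexander specialization of \cite{BMS1}. Letting $N$ vary, we recover the two-variable HOMFLY polynomial of a link, and all colored Jones polynomials of a knot, from the powers of one cluster variable.

Because of the quadratic term $we-ns$, our specialization is not a substitution of values for the $y_j$. So it is of a different kind from those in \cite{LS,T}, and it gives a new formula even for 2-bridge links. One would like a substitution in the classical $F$-polynomial that works for all links. In Proposition \ref{prop hard} we show that no such substitution can be found in polynomial time, unless $\mathrm{FP}=\#\mathrm P$. We do not have an unconditional counterexample.

The proofs go through a sum over $M$-tuples of Kauffman states, and they owe much to earlier work. Chrisman, Harper, Kohli and Tahar \cite{CHKT} write the Links--Gould invariant as a sum over pairs of Kauffman states. They identify this sum with one member of a family of state models that Ballinger has presented in talks. We know that family only through their account. It may well coincide with our sums $Z_N$, and we claim no priority for the sums themselves. Our contribution is that they compute the Jones and HOMFLY polynomials and that they come from the knot cluster.

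The coefficients $c_\hh(q)$ turn out to be graph evaluations in the sense of \cite{MOY}. Generating such evaluations with $q$-commuting variables is an idea of Garoufalidis and van der Veen \cite{GV}; see also \cite{DKOPT}. Our $R$-matrix is of the type constructed by Garoufalidis and Kashaev \cite{GK}, for a Hopf algebra studied by Kashaev and Mangazeev \cite{KM}. The idea of reaching the Jones polynomial by evaluating a $q$-deformed Alexander determinant appears in the work of Huynh and L\^e \cite{HL}.

The paper is organized as follows. We define the state sums in section \ref{sect states} and recall the quantum exterior algebra in section \ref{sect H}. In section \ref{sect Jones}, we prove that the state sums compute the link invariants. In section \ref{sect F}, we identify them with specialized quantum $F$-polynomials. Section \ref{sect main} contains the main results and examples.

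\section{Kauffman states}\label{sect states}

\subsection{Diagrams and states}
All links are oriented. All diagrams are connected, have at least one crossing and lie on the sphere. The edges of a diagram are its \emph{segments}, and the faces are its \emph{regions}. A crossing $p$ has a sign $\sgn(p)$ and four \emph{corners}. We call them north, west, south and east, after turning the crossing so that both strands point upward.

A diagram is \emph{prime} if it has at least two crossings and no two segments border the same pair of regions. Every link has a prime diagram. Indeed, write it as a closed braid on $l\ge2$ strands and append the trivial word $(\beta_1\beta_1^{-1}\cdots\beta_{l-1}\beta_{l-1}^{-1})^2$ in the standard generators. Two segments of a connected closed braid border the same pair of regions only if, for some $j$, the cyclic subword in $\beta_{j-1}^{\pm1}$ and $\beta_j^{\pm1}$ consists of a single block of each. The appended word excludes this. Primeness is not needed before section \ref{sect F}.

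Fix a segment $i$ of a diagram $K$, and call the two adjacent regions \emph{starred}. We place the point at infinity on $i$. Let $G$ be the plane bipartite graph whose vertices are the crossings and the unstarred regions, with one edge for each corner lying in an unstarred region. A \emph{Kauffman state} \cite{K} is a perfect matching of $G$. We view it as a function from the set of all corners to $\{0,1\}$.

The symmetric difference of two states $\sigma,\sigma'$ is a disjoint union of cycles. Orient them so that the edges of $\sigma$ run from a region to a crossing, and put
\[\rho(\sigma,\sigma')=\#\{\text{counterclockwise cycles}\}-\#\{\text{clockwise cycles}\}.\]

\subsection{State sums}
Throughout the paper, $N\ge0$ and $M=N+1$. A \emph{multistate} $m$ is a sum of $M$ states. Define
\begin{equation}\label{eq bracket}
\langle m\rangle=\sum_{\sigma_1+\cdots+\sigma_M=m}q^{\sum_{a<b}\rho(\sigma_a,\sigma_b)}.
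\end{equation}
Reversing the order of the states shows that $\langle m\rangle$ is invariant under $q\mapsto q^{-1}$. We write $m(p)=(n,w,s,e)$ for the values of $m$ at the four corners of $p$. A \emph{weight} is a function of such quadruples of non-negative integers with sum $M$. Given a weight $\psi_p$ for each crossing, the associated \emph{state sum} is $\sum_m\langle m\rangle\prod_p\psi_p(m(p))$.

\begin{definition}
Let $Z_N(K,i;z)$ be the state sum in which a crossing of sign $\pm$ has the weight
\[\wt_\pm(n,w,s,e)=(-1)^s\left(z^{n-s}\,q^{Ns+we-ns}\right)^{\pm1}.\]
\end{definition}

For links we modify this weight at a few crossings. Let $[a]=(q^a-q^{-a})/(q-q^{-1})$, with binomial and multinomial coefficients defined accordingly. Let $\delta$ be the weight that equals $1$ if $w=e=0$ and $0$ otherwise. Set $z=q$ and define
\begin{align}
\wt^{(2)}_\pm(n,w,s,e)&=\sum_{j,l}\qbin wj\qbin el\wt_\pm(M-j-s-l,j,s,l)\,\wt_\pm(n,w-j,j+s+l,e-l),\label{eq wt2}\\
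\hwt_\pm&=\pm\,\frac{q^{\mp N}\wt^{(2)}_\pm-q^{\pm N}\delta}{q-q^{-1}}.\label{eq hwt}
\end{align}

\begin{definition}
A set $\Gamma$ of crossings is \emph{connecting} if its elements, viewed as edges between the components of the link, form a spanning tree on the set of components. Let $Z_N^\Gamma(K,i)$ be the state sum with weight $\hwt_{\sgn(p)}$ for $p\in\Gamma$, and weight $\wt_{\sgn(p)}$ with $z=q$ for $p\notin\Gamma$.
\end{definition}

Connecting sets exist because $K$ is connected.

\begin{lem}\label{lem chi}
If $N=2$ and $z=q$, then $\hwt_\pm=\chi\cdot\wt_\pm$, with $\chi$ as in Theorem \ref{thm intro1}.
\end{lem}

\begin{proof}
The two signs are exchanged by $q\mapsto q^{-1}$, so consider the sign $+$. Then
\[\wt^{(2)}_+=q^{3+n+s-s(3-s)-ns}\sum_{j,l}\qbin wj\qbin el(-q^{s-n})^{j+l}q^{jl+(w-j)(e-l)}.\]
This is symmetric in $w$ and $e$. For $(w,e)=(2,0),(3,0),(2,1)$, the sum is respectively
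\[1-[2]q^{\pm1}+q^{\pm2},\qquad 1-[3]+[3]-1,\qquad (q^2-1)+(1-q^2),\]
and all of these vanish. The other values are listed below for $s=0,1,\ldots$
\[
\begin{array}{c|c|c|c}
(w,e)&\wt_+^{(2)}&\hwt_+&\wt_+\\ \hline
(0,0)&q^6,\ q^2,\ q^2,\ q^6&q^3,\,-q,\,-q,\ q^3&q^3,\,-q,\ q,\,-q^3\\
(1,0)&q^5-q^3,\ 0,\ q^3-q^5&q^2,\ 0,\,-q^2&q^2,\,-q,\ q^2\\
(1,1)&q^5-q^3,\ q^5-q^3&q^2,\ q^2&q^2,\,-q^2
\end{array}
\]
Comparing the last two columns proves the lemma.
\end{proof}

\section{The quantum exterior algebra}\label{sect H}

We work over $\mathbb Q(q)[z^{\pm1}]$. Let $H=\bigoplus_dH_d$ be the graded algebra with generators $v_1,\ldots,v_M$ of degree one and relations $v_a^2=0$ and $v_bv_a=q\,v_av_b$ for $a<b$. The increasing products $v_I$, for $I\subseteq\{1,\ldots,M\}$, form a basis. Let $\omega=v_1\cdots v_M$, let $\mu$ be the product, and let $|h|$ be the degree of $h$. Let $\varepsilon(h)$ and $\lambda(h)$ be the coefficients of $1$ and of $\omega$ in $h$. For a unit $\xi$, let $\varphi_\xi(h)=\xi^{|h|}h$.

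Define a braiding on $H_1\ot H_1$ by
\[
c(v_a\ot v_b)=\begin{cases}q\,v_b\ot v_a&\text{if }a<b,\\ -v_a\ot v_a&\text{if }a=b,\\ q\,v_b\ot v_a+(q^2-1)\,v_a\ot v_b&\text{if }a>b.\end{cases}
\]
The relations of $H$ span $\ker(1+c)$, and $H$ is a braided Hopf algebra with primitive generators; see for example \cite{KM}. Thus $c$ extends to maps $H_d\ot H_{d'}\to H_{d'}\ot H_d$ with respect to which all structure maps are natural. The space $H\ot H$ is an algebra in which $(1\ot g)(h\ot1)=c(g\ot h)$, and the coproduct $\Delta$ is an algebra homomorphism. The counit is $\varepsilon$, and the antipode is denoted by $S$. We write $\Delta h=\sum h_1\ot h_2$ with homogeneous factors.

Put $\inv(I,J)=\#\{(a,b)\in I\times J\mid a>b\}$, $\kappa=-q^{M-1}$ and $(y;q^2)_d=\prod_{j=0}^{d-1}(1-yq^{2j})$.

\begin{lem}\label{lem H}
Let $g,h\in H$ be homogeneous, and let $d=|h|$.
\begin{itemize}
\item[(a)] If $I\cap J=\emptyset$, then $v_Iv_J=q^{\inv(I,J)}v_{I\cup J}$. Moreover $\Delta v_D=\sum_{I\sqcup J=D}q^{\inv(I,J)}v_I\ot v_J$.
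\item[(b)] $\sum_{|h_1|=j}h_1h_2=q^{j(d-j)}\qbin djh$.
\item[(c)] $S(h)=(-1)^dq^{d(d-1)}h$, and $\sum y^{|h_1|}S(h_1)h_2=(y;q^2)_d\,h$.
\item[(d)] $\mu c(g\ot h)=q^{2|g||h|}gh$.
\item[(e)] $c(g\ot\omega)=\kappa^{|g|}\,\omega\ot g$.
\end{itemize}
\end{lem}

\begin{proof}
Part (a) follows from the relations and by expanding $\prod_{a\in D}(v_a\ot1+1\ot v_a)$ in increasing order. It implies (b). With $S$ defined by the formula in (c), the second identity in (c) is the $q$-binomial theorem. The case $y=1$ then shows that this $S$ is the antipode.

Part (d) holds on $H_1\ot H_1$ by inspection, and in general $c$ is a product of $|g||h|$ elementary braidings. For (e), we may take $g=v_a$ and replace $\omega$ by its multiple $v_av_{a+1}\cdots v_Mv_1\cdots v_{a-1}$. Moving $v_a$ past these factors produces $-1$ once and $q$ at each later step. The terms with coefficient $q^2-1$ vanish, because they put a second $v_a$ into the left factor.
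\end{proof}

\section{Jones and HOMFLY polynomials}\label{sect Jones}

\subsection{Definitions}
The HOMFLY polynomial $P_L(\theta,q)$ equals $1$ on the unknot and satisfies
\begin{equation}\label{eq skein}
\theta P_{L_+}-\theta^{-1}P_{L_-}=(q-q^{-1})P_{L_0}.
\end{equation}
The Jones polynomial is $V_L(t)=P_L(q^{-2},q)$ with $t^{1/2}=q$.

From now on, we draw $K$ in the plane with the segment $i$ running vertically to infinity at the bottom and at the top. Both strands point upward at every crossing, and the crossings and local extrema have distinct heights. Let $\wri(K)$ be the writhe. Let $\rot(K)$ be the turning number, that is, half the number of counterclockwise extrema minus half the number of clockwise ones.

Consider framed tangles modulo the relation $L_+-L_-=(q-q^{-1})L_0$, where a positive curl has the value $\theta$ and a circle has the value $(\theta-\theta^{-1})/(q-q^{-1})$. The tangles with $k$ upward strands span the Hecke algebra. Let $\tau_k$ be its character that sends each positive generator to $q$. If $K$ is a diagram of a knot $L$ and $K^{(k)}$ is its blackboard $k$-parallel, then the \emph{reduced colored HOMFLY polynomial} is
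\begin{equation}\label{eq colored}
P^{(k)}_L(\theta,q)=\big(\theta^kq^{k(k-1)}\big)^{-\wri(K)}\,\tau_k(K^{(k)}).
\end{equation}
It is a Laurent polynomial in $\theta$, and $P^{(1)}_L=P_L$. At $\theta=q^2$ it is the colored Jones polynomial of the representation of dimension $k+1$.

Let $D$ be a tangle diagram whose ends and crossings point upward. Given invertible operators $R$ on $Y\ot Y$ and $C$ on $Y$, place $R^{\pm1}$ at each crossing of sign $\pm$ and $C^{-\rot(j)}$ on each segment $j$. Let $\calf(D;R,C)$ be the contraction of these tensors.

We need the Reshetikhin--Turaev functor of the vector representation of $U_q(\mathfrak{gl}_{1|M})$. Let $E=H_0\oplus H_1$, put $v_0=1$, and order the indices as $1\prec\cdots\prec M\prec0$. Define
\[
\mathsf r(v_a\ot v_b)=\begin{cases}q\,v_0\ot v_0&\text{if }a=b=0,\\ -q^{-1}v_a\ot v_a&\text{if }a=b\ne0,\\ v_b\ot v_a&\text{if }a\prec b,\\ v_b\ot v_a+(q-q^{-1})v_a\ot v_b&\text{if }a\succ b,\end{cases}
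\qquad
\mathsf C v_a=\begin{cases}q^Mv_0&\text{if }a=0,\\-q^{2a-M}v_a&\text{if }a\neq0.\end{cases}
\]

\begin{thm}[\cite{RT,KS}; see also \cite{QS}]\label{thm RT}
The operator $\calf(D;\mathsf r,\mathsf C)$ is an invariant of framed tangles. It satisfies the skein relations above with $\theta=q^{1-M}=q^{-N}$.
\end{thm}

To compare conventions, note that $\mathsf C$ is the only diagonal operator for which the curl $\operatorname{tr}_2((1\ot\mathsf C)\mathsf r)$ equals $q^{1-M}$. Since each positive generator acts on $v_0^{\ot k}$ by $q$, the theorem gives
\begin{equation}\label{eq RT}
\calf(K^{(k)};\mathsf r,\mathsf C)\,v_0^{\ot k}=\tau_k(K^{(k)})\big|_{\theta=q^{-N}}\ v_0^{\ot k}.
\end{equation}

\begin{remark}\label{rem twist}
For $a\ne b$, multiply the coefficient of $v_b\ot v_a$ in $\mathsf r(v_a\ot v_b)$ by a scalar $\gamma_{ab}$, where $\gamma_{ab}\gamma_{ba}=1$. This does not change the left side of \eqref{eq RT}. Indeed, in each term of the contraction, the segments with a given label $a\ne0$ form closed curves. These have algebraic intersection number zero with the curves of any other label. In particular, the usual super signs play no role.
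\end{remark}

\subsection{Operators on regions}
A generic horizontal line that meets $K$ in $l$ points is cut into $l+1$ intervals. We attach one factor $H$ to each interval. Reading $K$ upward, we apply the following operators at a minimum, at a maximum and at a crossing with weight $\psi$:
\begin{align*}
U(h)&=\sum h_1\ot\omega\ot h_2,\\
A(v_I\ot g\ot v_J)&=\begin{cases}\varepsilon(g)\,q^{-\inv(I^c,J^c)}\,v_{I\cap J}&\text{if }I^c\cap J^c=\emptyset,\\0&\text{otherwise,}\end{cases}\\
T[\psi](f\ot g\ot h)&=\sum\psi(n,w,s,e)\,q^{-(ws+we+se)}\,f_1\ot f_2gh_1\ot h_2.
\end{align*}
Here $I^c$ is the complement of $I$, $(w,s,e)=(|f_2|,|g|,|h_1|)$ and $n=M-w-s-e$. The terms with $n<0$ vanish. There are as many minima as maxima, so the composite is an operator on $H\ot H$ that preserves the total degree.

\begin{prop}\label{prop transfer}
For any weights $\psi_p$, the composite multiplies $1\ot1$ by the state sum $\sum_m\langle m\rangle\prod_p\psi_p(m(p))$. Moreover, every multistate satisfies $\sum_p(w-e)=M\rot(K)$.
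\end{prop}

\begin{proof}
Collapse each horizontal interval to a point. Since the regions are discs, each region becomes a tree. The trees of the starred regions have an end at the bottom and an end at the top. At each crossing, one edge arrives from the south region and one leaves into the north region. We add two edges that rise to the crossing from the trees of the west and east regions.

Expand the composite in the basis $v_I$. A term is a labeling of the edges of this graph by subsets of $\{1,\ldots,M\}$. For a fixed $a$, orient an edge upward if its label contains $a$, and downward otherwise. A term is allowed exactly when, for each $a$, every tree vertex has one outgoing edge, every crossing has one incoming edge, and the unbounded ends point downward.

In a tree, such an orientation leads to exactly one exit and is determined by it. The exit of a starred region is its bottom end. The exit of an unstarred region is a corner. Thus the terms correspond to $M$-tuples of states $(\sigma_1,\ldots,\sigma_M)$, and the numbers $n,w,s,e$ in $T[\psi_p]$ are the values of $m=\sum_a\sigma_a$ at $p$.

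It remains to compute the power of $q$ contributed by $\Delta$, $\mu$ and $A$. For $a<b$, the edges whose labels contain exactly one of $a,b$ form the cycles of the symmetric difference of $\sigma_a$ and $\sigma_b$. We orient them according to $a$. Their total turning number is $\rho(\sigma_a,\sigma_b)$.

Sum over all pairs $a<b$. At a coproduct or product with labels $I,J$, these cycles have $|I||J|$ extrema, and $\inv(I,J)$ of them are counterclockwise. At an operator $A$ they have $|I^c||J^c|$ extrema, and $\inv(I^c,J^c)$ of them are clockwise. Therefore the exponent of $q$ is
\begin{equation}\label{eq exponent}
\sum_{a<b}\rho(\sigma_a,\sigma_b)+\frac12\Big(\sum_{\Delta}|I||J|+\sum_p(ws+we+se)-\sum_A|I^c||J^c|\Big).
\end{equation}
Let $\Psi$ be the sum of $\binom{|I|}2$ over the labels on a horizontal line, and let $\Psi'$ be its decrease across a given operator. Then
\begin{itemize}
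\item at a minimum, $|I||J|=\Psi'+\binom M2$;
\item at a maximum, $-|I^c||J^c|=\Psi'-\binom M2$;
\item at a crossing, the two coproducts together contribute $\Psi'+ws+we+se$.
\end{itemize}
Since $\Psi$ vanishes at the bottom and at the top, the second summand of \eqref{eq exponent} equals $\sum_p(ws+we+se)$. It cancels the factors $q^{-(ws+we+se)}$, which proves the first claim.

For the second claim, give each region an integer index that increases by one when we cross a strand from its right to its left. The index of a segment is the average of the two adjacent indices. Let $\Phi$ be the sum of $(\text{index})\cdot|I|$ over the labels on a horizontal line. It also vanishes at the bottom and at the top.

At a crossing, $\Phi$ increases by $e-w$. At an extremum on a segment of index $\iota$, it increases by $M(\pm\iota+\vartheta)$. Here the sign is $+$ for a minimum and $-$ for a maximum, and $\vartheta=\pm\frac12$ is the contribution to $\rot(K)$. The terms $\pm\iota$ cancel, because each Seifert curve has constant index and as many minima as maxima.
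\end{proof}

Define
\[T_\xi(f\ot g\ot h)=\sum f_1\ot f_2\,\varphi_\xi(S(g)h_1)\ot h_2.\]
By the antipode axioms, its inverse is $\sum f_1\ot(\varphi_\xi S)^{-1}\big(S(f_2)\,g\,\varphi_\xi S(h_1)\big)\ot h_2$. By Lemma \ref{lem H}(c), the coefficients of $f_1\ot f_2gh_1\ot h_2$ in $T_\xi$ and $T_\xi^{-1}$ are
\[(-1)^s\xi^{s+e}q^{s(s-1)}\qquad\text{and}\qquad(-1)^s\xi^{-s-w}q^{-s(s-1)-2(ws+we+se)}.\]
Let $\xi=z^{-2}$. Since $s(s-1)+ws+we+se=Ns+we-ns$, these are $z^{\mp M+w-e}$ times the coefficients in $T[\wt_\pm]$. So Proposition \ref{prop transfer} has the following consequence.

\begin{cor}\label{cor raw}
If we use $T_\xi^{\pm1}$ at the crossings of sign $\pm$, with $\xi=z^{-2}$, then the composite multiplies $1\ot1$ by $z^{M(\rot(K)-\wri(K))}Z_N(K,i;z)$.
\end{cor}

\subsection{From regions to strands}
We now make a change of basis modeled on the passage from the Dehn presentation of the knot group to the Wirtinger presentation. Let
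\[W(f\ot g)=\sum f_1\ot f_2g,\qquad\text{so that}\qquad W^{-1}(f\ot g)=\sum f_1\ot S(f_2)g,\]
and let $W^\downarrow=(1\ot\varphi_\kappa^{-1})W$. On a horizontal line, number the tensor factors $0,\ldots,l$. Let $\Theta$ be the composite that applies, for $j=1,\ldots,l$ in this order, the operator $W$ or $W^\downarrow$ to the factors $j-1$ and $j$. We use $W$ if the $j$-th strand points upward and $W^\downarrow$ otherwise. In the source of $\Theta$, we think of the $j$-th factor as attached to the $j$-th strand.

Let $C$ be the algebra automorphism of $H$ with $Cv_a=-q^{2a-2M}v_a$. For homogeneous $u$, define
\begin{equation}\label{eq R}
R_\xi(u\ot h)=\sum\xi^{|h_1|}\,(\xi q^{2|u|};q^2)_{|h_2|}\ (1\ot u)(h_1\ot h_2).
\end{equation}

\begin{prop}\label{prop gauge}
Conjugation by $\Theta$ transforms $T_\xi$ into $R_\xi$. It transforms the operator $\varepsilon$, applied to an interval between two upward strands, into $\mu$. Moreover, for $\xi=z^{-2}$,
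\[\calf(K;R_\xi,C)(1)=z^{M(\rot(K)-\wri(K))}Z_N(K,i;z).\]
\end{prop}

\begin{proof}
Each of the operators $T_\xi$, $U$, $A$ and $1\ot\varepsilon\ot1$ commutes with applying $\Delta$ to its last factor. For $T_\xi$ and $U$ this is coassociativity, and for $A$ it follows from Lemma \ref{lem H}(a). Hence they commute with the factors of $\Theta$ further to the right. An operator acting only on the strands involved commutes with the factors of $\Theta$ further to the left. So it suffices to work in $H^{\ot3}$.

Write $W_1=W\ot1$ and $W_2=1\ot W$. For $g\in H$ and $y\in H\ot H$, we have
\begin{equation}\label{eq WW}
W_2W_1(g\ot y)=\sum g_1\ot\Delta(g_2)\,W(y).
\end{equation}
The counit axiom gives
\begin{equation}\label{eq erase}
(1\ot\varepsilon\ot1)W_2W_1=W(1\ot\mu),
\end{equation}
which proves the claim about $\varepsilon$.

\emph{Crossings.} We have $T_\xi=W_1(1\ot O)$, where $O(g\ot h)=(\varphi_\xi\ot1)\big((S(g)\ot1)\Delta h\big)$. Since $\sum(S(u_1)\ot1)\Delta u_2=1\ot u$, we get
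\[OW(u\ot h)=(1\ot u)\cdot(\varphi_\xi\ot1)\Delta h.\]
Call this element $y$. Then
\[T_\xi W_2W_1(g\ot u\ot h)=W_1\Big(\sum g_1\ot(1\ot g_2)y\Big)=\sum g_1\ot\Delta(g_2)\,y.\]
By \eqref{eq WW}, this is $W_2W_1(g\ot W^{-1}y)$. By naturality of $c$ and Lemma \ref{lem H}(d),
\[W^{-1}y=\sum\xi^{|h_1|}(\xi q^{2|u|})^{|h_2|}\,(1\ot u)(h_1\ot S(h_2)h_3).\]
This equals $R_\xi(u\ot h)$ by Lemma \ref{lem H}(c).

\emph{Extrema.} If the left leg of an extremum points upward, the extremum is clockwise, and the relevant part of $\Theta$ is $(1\ot1\ot\varphi_\kappa^{-1})W_2W_1$. Otherwise it is counterclockwise, and the relevant part is $(1\ot\varphi_\kappa^{-1}\ot\varphi_\kappa^{-1})W_2W_1(1\ot1\ot\varphi_\kappa)$.

Let $y_0=W^{-1}(\omega\ot1)=\sum\omega_1\ot S(\omega_2)$. Lemma \ref{lem H}(e) gives $\Delta(g)(\omega\ot1)=\kappa^{|g|}\omega\ot g$. So \eqref{eq WW} yields $W_2W_1(g\ot y_0)=(1\ot1\ot\varphi_\kappa)U(g)$. Hence a clockwise minimum becomes the insertion of $y_0$, and a counterclockwise minimum becomes the insertion of $\kappa^M(1\ot\varphi_\kappa^{-1})y_0$.

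Next, $(1\ot\lambda)W^{-1}(v_I\ot v_J)$ vanishes unless $J^c\subseteq I$. In that case, with $d=|J^c|$, it is $v_{I\cap J}$ times
\[(-1)^dq^{\inv(I\cap J,J^c)+d(d-1)+\inv(J^c,J)}=\kappa^dq^{-\inv(I^c,J^c)}.\]
Thus $A(1\ot1\ot\varphi_\kappa^{-1})=\kappa^{-M}(1\ot\lambda)W^{-1}(1\ot\varepsilon\ot1)$. By \eqref{eq erase}, a clockwise maximum becomes the pairing $\kappa^{-M}\lambda\mu$, and a counterclockwise maximum becomes $\kappa^{-M}\lambda\mu(1\ot\varphi_\kappa)$.

In all four cases, $v_I$ on the upward leg is coupled only with $v_{I^c}$ on the downward leg. With $\alpha=\inv(I,I^c)$ and $\alpha'=\inv(I^c,I)$, the coefficients are
\[
\begin{array}{c|cc}
&\text{clockwise}&\text{counterclockwise}\\ \hline
\text{maximum}&\kappa^{-M}q^{\alpha}&\kappa^{|I|-M}q^{\alpha'}\\
\text{minimum}&\kappa^{M-|I|}q^{-\alpha'}&\kappa^Mq^{-\alpha}.
\end{array}
\]
So a maximum and a minimum of opposite directions cancel. A full clockwise turn multiplies $v_I$ by $\kappa^{-|I|}q^{\alpha-\alpha'}=\prod_{a\in I}(-q^{2a-2M})$, so it acts as $C$. A full counterclockwise turn acts as $C^{-1}$.

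Therefore the composite of Corollary \ref{cor raw} is $W(1\ot\calf(K;R_\xi,C))W^{-1}$. Since $W$ fixes $1\ot1$, the proof is complete.
\end{proof}

\begin{lem}\label{lem fusion}
We have
\[R_{\xi\xi'}(\mu\ot1)=(1\ot\mu)(R_\xi\ot1)(1\ot R_{\xi'})\quad\text{and}\quad R_\xi(1\ot\mu)=(\mu\ot1)(1\ot R_\xi)(R_\xi\ot1).\]
\end{lem}

\begin{proof}
Use Proposition \ref{prop gauge} to translate both identities into identities on $H^{\ot4}$. The two right sides send $f\ot g\ot h\ot u$ to
\begin{align*}
\sum f_1\ot f_2\,\varphi_\xi\big(S(g_1)g_2\,\varphi_{\xi'}(S(h)u_1)\big)\ot u_2&=\varepsilon(g)\,T_{\xi\xi'}(f\ot h\ot u),\\
\sum f_1\ot f_2\,\varphi_\xi\big(S(g)h_1S(h_2)u_1\big)\ot u_2&=\varepsilon(h)\,T_\xi(f\ot g\ot u).
\end{align*}
These are the two left sides.
\end{proof}

\subsection{The state sums of knots and links}

\begin{thm}\label{thm knots}
Let $K$ be a diagram of a knot $L$, let $i$ be any segment, and let $k\ge1$. Then $Z_N(K,i;q^k)=P_L^{(k)}(q^{-N},q)$.
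\end{thm}

\begin{proof}
Let $\xi=q^{-2}$ and let $\pi\colon H^{\ot k}\to H$ be the product. We first show that
\begin{equation}\label{eq slide}
\pi\circ\calf(K^{(k)};R_\xi,C)=\calf(K;R_{\xi^k},C)\circ\pi.
\end{equation}
Allow each piece of $K$ to carry either $k$ parallel copies of $H$ with parameter $\xi$, or one copy with parameter $\xi^k$. Each elementary $R$ uses the parameter of its left input, and each $R^{-1}$ that of its left output. By Lemma \ref{lem fusion} and the identities obtained from it by inverting the $R$'s, the map $\pi$ can be moved backward through any crossing along either strand. It also moves through $C$, which is an algebra automorphism. Since $K$ is a knot, moving $\pi$ from the top end to the bottom end converts the whole diagram. This proves \eqref{eq slide}.

All operators preserve the total degree. So \eqref{eq slide} and Proposition \ref{prop gauge} give
\begin{equation}\label{eq cable}
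\calf(K^{(k)};R_\xi,C)\,1^{\ot k}=q^{kM(\rot(K)-\wri(K))}Z_N(K,i;q^k)\,1^{\ot k}.
\end{equation}

Next we replace $H$ by $E=H_0\oplus H_1$. The summands of \eqref{eq R} lie in $H_{|h_1|}\ot H_{|u|+|h_2|}$, so $R_\xi(H\ot E)\subseteq E\ot H$. Also $(q^{2|u|-2};q^2)_d=0$ when $|u|\le1$ and $|u|+d\ge2$, so $R_\xi(E\ot H)\subseteq H\ot E$. By dimension, both inclusions are equalities, and so they also hold for $R_\xi^{-1}$. Thus a strand that enters a crossing with a label in $E$ leaves it with a label in $E$. The tangle $K^{(k)}$ has no closed component. Hence only labels in $E$ contribute to \eqref{eq cable}.

For $a,b\ge1$, formula \eqref{eq R} gives
\begin{align*}
qR_\xi(1\ot1)&=q\,1\ot1,&qR_\xi(1\ot v_a)&=q^{-1}v_a\ot1+(q-q^{-1})\,1\ot v_a,\\
qR_\xi(v_a\ot1)&=q\,1\ot v_a,&qR_\xi(v_a\ot v_b)&=q^{-1}c(v_a\ot v_b).
\end{align*}
So $qR_\xi$ agrees with $\mathsf r$ on $E\ot E$, up to a change as in Remark \ref{rem twist}. Moreover $q^MC=\mathsf C$ on $E$. The diagram $K^{(k)}$ has writhe $k^2\wri(K)$ and turning number $k\rot(K)$. Comparing \eqref{eq RT} with \eqref{eq cable}, we find
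\[\tau_k(K^{(k)})\big|_{\theta=q^{-N}}=q^{(k^2-kM)\wri(K)}Z_N(K,i;q^k).\]
At $\theta=q^{-N}$ we have $\theta^kq^{k(k-1)}=q^{k^2-kM}$, so the theorem follows from \eqref{eq colored}.
\end{proof}

\begin{thm}\label{thm links}
Let $K$ be a diagram of a link $L$, let $i$ be any segment, and let $\Gamma$ be a connecting set. Then $Z_N^\Gamma(K,i)=P_L(q^{-N},q)$.
\end{thm}

\begin{proof}
Let $z=q$. Clearly $T[\delta]$ is the identity. We claim that $T[\wt_\pm]^2=T[\wt_\pm^{(2)}]$. Suppose that the first application moves degrees $j$ and $l$ from the outer factors into the middle one, and that the second moves $w-j$ and $e-l$. By Lemma \ref{lem H}(b), recombining these pieces produces $q^{j(w-j)+l(e-l)}\qbin wj\qbin el$. The two factors of the form $q^{-(ws+we+se)}$ together give $q^{-(ws+we+se)-j(w-j)-l(e-l)}$. Summing over $j$ and $l$ gives \eqref{eq wt2}, as claimed.

Now compute $Z_N^\Gamma(K,i)$ with Proposition \ref{prop transfer}, and expand each $\hwt_\pm$ by \eqref{eq hwt}. We obtain a linear combination of the sums $Z_N(K',i;q)$. Here $K'$ runs over the diagrams obtained by replacing each crossing of $\Gamma$ either with two consecutive crossings of the same sign or with its oriented smoothing.

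Either replacement merges the two components that meet at the crossing. Since $\Gamma$ is a spanning tree, every $K'$ is a knot diagram. By Theorem \ref{thm knots}, $Z_N(K',i;q)=P_{K'}(q^{-N},q)$.

Finally, at a crossing of sign $\pm$, relation \eqref{eq skein} with $\theta=q^{-N}$ reads
\[P_L=\pm\,\frac{q^{\mp N}P_{\text{doubled}}-q^{\pm N}P_{\text{smoothed}}}{q-q^{-1}}.\]
So the same linear combination of the $P_{K'}$ equals $P_L$.
\end{proof}

\section{Quantum cluster algebras and specialized $F$-polynomials}\label{sect F}

\subsection{The knot cluster}
Let $K$ be a prime diagram. Each corner $\alpha$ defines an arrow between its two segments, directed clockwise around the crossing. Removing the 2-cycles gives a quiver $Q$ whose vertices are the segments. Let $B$ be its exchange matrix, and let $\mathcal A(K)$ be the cluster algebra with principal coefficients \cite{FZ4}.

Fix a segment $i$, and let $J_i$ be the set of segments that do not border a starred region. Each $j\in J_i$ corresponds to a quadrilateral face of $G$, whose edges are the four corners adjacent to $j$. A \emph{transposition} at $j$ exchanges the two pairs of opposite edges of this face. The states form a lattice whose covering relations are transpositions \cite{K}. Let $\sigma_0$ be its minimum. Let $\hh(\sigma)_j$ be the number of transpositions at $j$ in a saturated chain from $\sigma_0$ to $\sigma$. Then $\hh(\sigma)$ is supported on $J_i$, and
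\begin{equation}\label{eq height}
\sigma=\sigma_0+\partial\hh(\sigma),\qquad\text{where}\quad(\partial\hh)(\alpha)=\eta\,(\hh_{\mathrm{head}(\alpha)}-\hh_{\mathrm{tail}(\alpha)}).
\end{equation}
The global sign $\eta=\pm1$ records which direction of a transposition is regarded as increasing.

\begin{thm}[\cite{BMS1,BMS2}; see also \cite{MMSV}]\label{thm BMS}
The algebra $\mathcal A(K)$ has a cluster, the knot cluster, with one variable $x(i)$ for each segment $i$. The $F$-polynomial of $x(i)$ is $F_i=\sum_\sigma y^{\hh(\sigma)}$, and its denominator is $\prod_{j\in J_i}x_j$.
\end{thm}

In \cite{BMS2} this is stated for diagrams of prime links. The statement does not involve the over and under information, and a prime alternating diagram represents a prime link \cite{Me}. So it applies to every prime diagram.

Let $\widetilde B=\binom BI$. By the separation formula \cite{FZ4}, the term of $x(i)$ belonging to $\sigma$ has the exponent vector $\uu(\sigma)=\mathbf g+\widetilde B\hh(\sigma)$ in the variables $(x,y)$. Here $\mathbf g$ is the $g$-vector, padded with zeros. Write $u_j(\sigma)$ for the exponent of $x_j$. Let $\nu_j(\sigma)\le2$ be the number of edges of $\sigma$ on the face $j$. The next lemma is a case of the expansion formula in \cite{MMSV}, and we include a short proof.

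\begin{lem}\label{lem exponent}
For $j\in J_i$, we have $u_j(\sigma)=1-\nu_j(\sigma)$.
\end{lem}

\begin{proof}
Two arrows start at $j$ and two end there, so \eqref{eq height} gives $\nu_j(\sigma)-\nu_j(\sigma_0)=\pm(B\hh(\sigma))_j$. Thus $u_j=\text{const}\pm\nu_j$. By Theorem \ref{thm BMS}, the minimum of $u_j$ is $-1$.

The variable $x(i)$ is also a Laurent polynomial in the seed mutated at $j$. So the coefficient of $x_j^{-1}$ in $x(i)$ is divisible by the exchange binomial at $j$. Hence there are two states with $u_j=-1$ whose vectors $\hh$ differ in the coordinate $j$ only. By \eqref{eq height}, they differ by the transposition at $j$, so they have $\nu_j=2$. Therefore $u_j=1-\nu_j$ or $u_j=\nu_j-3$. In the second case, $u_j\ge-1$ forces $\nu_j=2$ for all states, and the two formulas agree.
\end{proof}

\subsection{Quantization}
Let $\Lambda$ be the skew-symmetric form with matrix $\left(\begin{smallmatrix}0&-I\\I&-B\end{smallmatrix}\right)$. Then $\widetilde B^T\Lambda=(I\ \ 0)$, so $(\Lambda,\widetilde B)$ is a compatible pair and defines a quantum cluster algebra \cite{BZ}. It lies in the quantum torus with basis $\mathsf X^{\uu}$ and product
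\[\mathsf X^{\uu}\mathsf X^{\uu'}=q^{\Lambda(\uu,\uu')}\mathsf X^{\uu+\uu'}.\]
Our $q$ is denoted by $q^{1/2}$ in \cite{BZ}. Let $X=X(i)$ be the quantum cluster variable that corresponds to $x(i)$.

The coefficients of $X$ in this basis are invariant under $q\mapsto q^{-1}$ \cite{BZ}, and they lie in $\mathbb Z_{\ge0}[q^{\pm1}]$ \cite{D}. At $q=1$ they become the coefficients of $x(i)$, which are $0$ or $1$. Hence
\begin{equation}\label{eq X}
X=\sum_\sigma\mathsf X^{\uu(\sigma)}.
\end{equation}
Write $X^M=\sum_\hh c_\hh(q)\,\mathsf X^{M\mathbf g+\widetilde B\hh}$. The \emph{quantum $F$-polynomial} of the cluster monomial $X^M$ is $\sum_\hh c_\hh(q)\,y^\hh$. We attach to $\hh$ the function
\[m_\hh=M\sigma_0+\partial\hh\]
on the corners. The integers $(n,w,s,e)$ in the introduction are the values $m_\hh(p)$.

\begin{prop}\label{prop F}
The map $\hh\mapsto m_\hh$ is a bijection from the exponent vectors of the quantum $F$-polynomial of $X^M$ to the multistates, and $c_\hh(q)=\langle m_\hh\rangle$.
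\end{prop}

\begin{proof}
Let $\sigma,\sigma'$ be states. By compatibility and Lemma \ref{lem exponent},
\[\Lambda(\uu(\sigma'),\uu(\sigma))=\sum_{j\in J_i}\big(\hh(\sigma')_j-\hh(\sigma)_j\big)\big(1-\nu_j(\sigma)\big).\]
The vector $\hh(\sigma')-\hh(\sigma)$ vanishes at $i$, and by \eqref{eq height} its image under $\partial$ is $\sigma'-\sigma$. So, up to a global sign, its $j$-th entry is the winding number around the face $j$ of the oriented cycles that define $\rho(\sigma,\sigma')$.

Consider one of these cycles, of length $2l$. Suppose that it encloses $a$ vertices, $b$ edges and $d$ faces. The enclosed faces are quadrilaterals belonging to $J_i$, so $4d=2b+2l$. Euler's formula gives $a-b+d=1$. The state $\sigma$ has $a/2$ edges inside the cycle and $l$ edges on it. Therefore
\[\sum_{j\text{ inside}}(1-\nu_j(\sigma))=d-a-l=2d-b-l-1=-1.\]
It follows that $\Lambda(\uu(\sigma),\uu(\sigma'))=\pm\rho(\sigma,\sigma')$, with a sign that does not depend on the states. Now \eqref{eq X} gives
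\[X^M=\sum_{\sigma_1,\ldots,\sigma_M}q^{\pm\sum_{a<b}\rho(\sigma_a,\sigma_b)}\ \mathsf X^{M\mathbf g+\widetilde B\sum_a\hh(\sigma_a)}.\]
By \eqref{eq height}, the sums $\sum_a\hh(\sigma_a)$ and $\sum_a\sigma_a$ determine each other. The result follows from \eqref{eq bracket}, because $\langle m\rangle$ is invariant under $q\mapsto q^{-1}$.
\end{proof}

\begin{definition}
The \emph{specialization} $[X^M]_z$ is obtained from the quantum $F$-polynomial of $X^M$ by the $\mathbb Z[q^{\pm1}]$-linear map
\[y^\hh\longmapsto\prod_p\wt_{\sgn(p)}(m_\hh(p)).\]
For a connecting set $\Gamma$, we define $[X^M]^\Gamma$ in the same way, with $z=q$ and with $\hwt$ in place of $\wt$ at the crossings of $\Gamma$.
\end{definition}

\begin{remark}
For $M=1$, the term $we-ns$ vanishes and the weights are those of Kauffman's state sum for the Alexander polynomial. In general, the quadratic part of $\sum_p\sgn(p)(we-ns)$ is $\sum_\alpha\pm\hh_{\mathrm{tail}(\alpha)}\hh_{\mathrm{head}(\alpha)}$. The sign is $+$ if the arrow $\alpha$ runs from the overstrand to the understrand, and $-$ otherwise. This is the form of the exponent that arises when $q$-commuting variables are ordered by height at each crossing.
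\end{remark}

\section{Main results}\label{sect main}

We can now put the two halves together.

\begin{thm}\label{thm main}
Let $K$ be a prime diagram of an oriented link $L$. Let $X$ be any variable of the quantum knot cluster of $K$, and let $N\ge0$.
\begin{itemize}
\item[(a)] For every connecting set $\Gamma$, we have $P_L(q^{-N},q)=[X^{N+1}]^\Gamma$.
\item[(b)] If $L$ is a knot, then $P^{(k)}_L(q^{-N},q)=[X^{N+1}]_{z=q^k}$ for every $k\ge1$.
\end{itemize}
\end{thm}

\begin{proof}
Let $X=X(i)$. By Proposition \ref{prop F}, the two specializations are $Z_N^\Gamma(K,i)$ and $Z_N(K,i;q^k)$. Now apply Theorems \ref{thm links} and \ref{thm knots}.
\end{proof}

\begin{cor}\label{cor jones}
Let $\sum_\hh c_\hh(q)y^\hh$ be the quantum $F$-polynomial of $X^3$, and write $m_\hh(p)=(n,w,s,e)$. Then
\[V_L(q^2)=\sum_\hh c_\hh(q)\prod_p(-1)^sq^{\sgn(p)(n+s+we-ns)}\prod_{p\in\Gamma}\chi(n,w,s,e).\]
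\end{cor}

\begin{proof}
Take $N=2$ in Theorem \ref{thm main}(a) and use Lemma \ref{lem chi}.
\end{proof}

\begin{cor}
The specializations of the powers of $X$ determine the HOMFLY polynomial of $L$. If $L$ is a knot, they determine all $P_L^{(k)}(\theta,q)$, and hence all colored Jones polynomials.
\end{cor}

\begin{proof}
A Laurent polynomial in $\theta$ over $\mathbb Q(q)$ is determined by its values at $\theta=q^{-N}$ for $N\ge0$.
\end{proof}

\subsection{Classical substitutions}
The specializations in \cite{LS,T,BMS1} assign to each $y_j$ a value that is read off the diagram. The next result explains why we have left this setting.

\begin{prop}\label{prop hard}
Fix $M\ge1$. Suppose that a polynomial-time algorithm assigns to every prime diagram $K$ a segment $i$ and nonzero rational numbers $u,y_j$ such that $V_K(4)=u\,F_i(y)^M$. Then $\mathrm{FP}=\#\mathrm P$.
\end{prop}

\begin{proof}
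The minimal state $\sigma_0$ is found in polynomial time, by applying decreasing transpositions to any perfect matching of $G$. By \eqref{eq height}, $\hh(\sigma)$ is an explicit integral affine function of $\sigma$. So $F_i(y)$ is a monomial times a weighted sum over the perfect matchings of the plane graph $G$. Kasteleyn's determinant \cite{Kas} computes this sum in polynomial time.

Any diagram can be made prime in polynomial time, by Vogel's braiding algorithm \cite{V} and the construction in section \ref{sect states}. Thus $V_L(4)$ would be computable in polynomial time for all links. This problem is $\#\mathrm P$-hard \cite{JVW}.
\end{proof}

\subsection{Examples}
In each example the states form a chain, and any two of them differ by a single cycle. If $k_a$ is the multiplicity of the $a$-th state in a multistate, then $c_\hh(q)$ is the multinomial coefficient $[3]!/\prod_a[k_a]!$. We describe a state by listing its corner at each crossing. The segment $i$ is the leftmost strand at the bottom of the braid.

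\subsubsection{Hopf link}
The closure of $\beta_1^2$ has the states $(\mathrm E,\mathrm S)$ and $(\mathrm N,\mathrm E)$. The product of the weights is $(-1)^{k_1}q^3$. Let $\Gamma$ consist of the first crossing. Then $\chi=1$ for $k_1\le1$, and $\chi=0$ otherwise. So
\[V(q^2)=q^3(1-[3])=-q-q^5.\]
Without $\chi$ the sum would vanish, so this factor cannot be omitted.

\subsubsection{Trefoil}
The closure of $\beta_1^3$ has the states $(\mathrm E,\mathrm S,\mathrm S)$, $(\mathrm N,\mathrm E,\mathrm S)$ and $(\mathrm N,\mathrm N,\mathrm E)$. We get
\[V(q^2)=\sum_{k_1+k_2+k_3=3}\frac{[3]!}{[k_1]![k_2]![k_3]!}(-1)^{k_2}q^{6-k_1k_3}=q^6\big(1+[3](q^{-2}-1)\big)=q^2+q^6-q^8.\]

\subsubsection{Figure eight knot}
The closure of $(\beta_1\beta_2^{-1})^2$ has the five states
\[(\mathrm N,\mathrm S,\mathrm E,\mathrm E),\quad(\mathrm N,\mathrm E,\mathrm E,\mathrm N),\quad(\mathrm E,\mathrm N,\mathrm S,\mathrm E),\quad(\mathrm E,\mathrm E,\mathrm S,\mathrm S),\quad(\mathrm E,\mathrm W,\mathrm E,\mathrm E).\]
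The product of the weights is $(-1)^{k_1+k_3}q^{k_1k_3+k_2k_4-k_5(k_2+k_4)}$. The terms with $k_5=0,1,2,3$ add up to $0$, $[3](q^2-q^{-2})$, $2[3](q^{-2}-1)$ and $1$, respectively. Therefore
\[V(q^2)=q^4-q^2+1-q^{-2}+q^{-4}.\]

\end{document}
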